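\documentclass[12pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\CG}{\mathbf{CG}}
\newcommand{\Db}{\mathrm{D}^{b}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\fg}{\mathfrak{g}_2}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coker}{Coker}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\title[The derived category of the Cayley Grassmannian]
{A Short Proof of Guseva's Theorem on the Derived Category of the Cayley Grassmannian}
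\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Guseva's theorem that the Cayley Grassmannian carries a full
Lefschetz collection of $15$ vector bundles. An explicit formula in the seven-dimensional
cross product shows that one bundle of rank $10$ is self-dual up to a twist. It then follows
by multilinear algebra that the subcategory generated by the collection is stable under the
twist by $\cO(1)$, and hence is the whole derived category.
\end{abstract}
\maketitle

\section{Introduction}

A full exceptional collection reduces the bounded derived category $\Db(X)$ of a smooth
projective variety to finitely many objects and the morphisms between them. Exceptionality of
a given collection is a matter of computing cohomology. Fullness is usually much harder to prove.

The Cayley Grassmannian $\CG$ is a case in point. Its geometry was described by
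Manivel~\cite{M}. Benedetti and Manivel \cite[Proposition~5.1]{BM} found an exceptional
collection of length $15$ on it and expected it to be full. Guseva~\cite{G} constructed a
closely related collection and proved its fullness. We know of no other proof of her theorem,
and the purpose of this paper is to give a simpler one.

\subsection{The Cayley Grassmannian}
Let $V$ be a vector space of dimension $7$ over an algebraically closed field $\Bbbk$ of
characteristic zero. On $\Gr(3,V)$ we have the tautological subbundle $\cU$, the quotient
bundle $\cQ$, its dual $\cU^\perp$, and the line bundle $\cO(1)=\det\cU^\vee=\det\cQ$.
A general form $\lambda\in\Lambda^4V^\vee$ is a general section of the globally generated
bundle $\cU^\perp(1)\simeq\Lambda^3\cQ$. Its zero locus
\[
\CG=\{[U]\in\Gr(3,V)\mid \lambda(U,U,U,-)=0\}
\]
is the \textbf{Cayley Grassmannian}. It is smooth of dimension $8$, and
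$\omega_{\CG}\simeq\cO(-4)$ by adjunction.

\subsection{The main result}
On $\CG$, contraction with $\lambda$ makes $\Lambda^2\cU$ a subbundle of $\Lambda^2\cU^\perp$
(Lemma~\ref{lem:cross}). Put
\[
\cR=(\Lambda^2\cU^\perp/\Lambda^2\cU)^\vee,\qquad
\Sigma^{2,1}\cU^\vee=(\cU^\vee\otimes\Lambda^2\cU^\vee)/\Lambda^3\cU^\vee .
\]

\begin{theorem}[{\cite[Theorem 1.1]{G}}]\label{thm:main}
The following $15$ vector bundles, read row by row, form a full Lefschetz exceptional
collection in $\Db(\CG)$ with respect to $\cO(1)$, whose blocks are the rows:
\begin{equation}\label{eq:collection}
\begin{array}{lllll}
\cO,&\cU^\vee,&\Lambda^2\cU^\vee,&\cR,&\Sigma^{2,1}\cU^\vee,\\
\cO(1),&\cU^\vee(1),&\Lambda^2\cU^\vee(1),&\cR(1),\\
\cO(2),&\cU^\vee(2),&\Lambda^2\cU^\vee(2),\\
\cO(3),&\cU^\vee(3),&\Lambda^2\cU^\vee(3).
\end{array}
\end{equation}
\end{theorem}

The proof in \cite{G} rests on two self-dual bundles, of ranks $10$ and $16$. Each is glued
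from two quadric bundles with isomorphic cokernels, and the cokernels are compared using the
$\mathrm{G}_2$-orbits on $\CG$, a resolution of the invariant divisor and a double cover of
one orbit. Fullness is then deduced by the method of~\cite{K}, from a known full collection
on hyperplane sections of the Lagrangian Grassmannian $\mathrm{IGr}(3,6)$, which cover $\CG$.

Our argument uses no quadric bundles, orbits or auxiliary varieties, and no previously known
full collection. It has three parts.
\begin{enumerate}
\item We define a bundle $\cN$ of rank $10$ as the cokernel of the action map
$\fg\otimes\cO\to V\otimes\cU^\vee$ and write down a symmetric form on it. Its determinant is
constant, so nondegeneracy can be checked at one point.
\item The bundle of rank $16$ turns out to be unnecessary. We use instead the identity
$\Lambda^2(\Lambda^2\cQ)\simeq\Sigma^{2,1,1}\cQ$.
\item We apply the self-duality of $\cN$ after tensoring with other bundles. This shows that
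the subcategory generated by a rotation of \eqref{eq:collection} is stable under the twist by
$\cO(1)$, which forces fullness.
\end{enumerate}

Several ingredients are due to Guseva and are reproved here. She discovered that there is a
self-dual extension of $S^2\cU^\vee$ by $\cQ$ \cite[Section~5.2]{G} and used it as in our
Lemma~\ref{lem:squares}. The rotation of the collection, the description of $\cR$ as a mutation
of $\Lambda^2\cQ$ and the approach to exceptionality through Koszul complexes also come
from~\cite{G}; we shorten the last of these by a uniform vanishing statement. Deducing fullness
from stability under a twist is a known strategy, see for instance~\cite{F}.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} contains the standard facts that we use. The bundle $\cN$ is treated
in Section~\ref{sec:selfduality}, and fullness in Section~\ref{sec:fullness}. Exceptionality is
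proved in Appendix~\ref{sec:cohomology}, which depends only on Section~\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
All bundles are restricted to $\CG$ unless stated otherwise. We abbreviate
\[
\cL=\Lambda^2\cQ,\qquad \cA=\Sigma^{2,1}\cU^\vee(-1),
\]
and use without comment the isomorphisms
\[
\Lambda^2\cU^\vee\simeq\cU(1),\qquad \cL^\vee\simeq\cL(-1),\qquad
\cU\otimes\cU^\vee\simeq\cO\oplus\cA,\qquad \cA^\vee\simeq\cA .
\]
For $1\le p\le4$ there are mutually dual exact Koszul complexes
\begin{gather}
0\to S^p\cU\to V\otimes S^{p-1}\cU\to\dots\to\Lambda^pV\otimes\cO\to\Lambda^p\cQ\to0,
\label{eq:K}\\
0\to\Lambda^p\cU^\perp\to\Lambda^pV^\vee\otimes\cO\to\dots\to
V^\vee\otimes S^{p-1}\cU^\vee\to S^p\cU^\vee\to0. \label{eq:Kdual}
\end{gather}
For $p=1$ these are the tautological sequences. The symbol $\sum_{\mathrm{cyc}}$ denotes a sum
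over the cyclic permutations of the indices $1,2,3$.

\subsection{Exceptional collections}
Let $X$ be a smooth projective variety. A sequence $F_1,\dots,F_m$ in $\Db(X)$ is an
\textbf{exceptional collection} if $\Ext^\bullet(F_i,F_i)=\Bbbk$ and $\Ext^\bullet(F_i,F_j)=0$
for $i>j$. It is \textbf{full} if the triangulated subcategory $\langle F_1,\dots,F_m\rangle$
that it generates is $\Db(X)$. It is \textbf{Lefschetz} if it is divided into blocks, and each
block after the first is the twist by $\cO(1)$ of an initial segment of the preceding one.

\begin{proposition}[\cite{Bo}]\label{prop:bondal}
Let $F_1,\dots,F_m$ be an exceptional collection, generating a subcategory $\cD\subset\Db(X)$.
\begin{enumerate}
\item $\cD$ is admissible. In particular, it is closed under direct summands, and
$\cD=\Db(X)$ if the only object $F$ with $\Ext^\bullet(F,\cD)=0$ is zero.
\item If $\Ext^\bullet(F_i,F_{i+1})$ is spanned by a surjection of vector bundles with kernel
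$K$, then replacing $(F_i,F_{i+1})$ by its mutation $(F_{i+1},K)$ gives an exceptional
collection generating $\cD$.
\item The collection $F_m\otimes\omega_X,F_1,\dots,F_{m-1}$ is exceptional, and it is full if
and only if the original one is.
\end{enumerate}
\end{proposition}

\subsection{The Lie algebra $\fg$ and the cross product}
Choose a basis $e_1,\dots,e_7$ of $V$. Let $q$ be the symmetric bilinear form for which it is
orthonormal, and use $q$ to identify $V=V^\vee$ and $\Lambda^2V=\Lambda^2V^\vee=\mathfrak{so}(V)$.
Consider the following $3$-form and its Hodge dual:
\begin{align*}
\nu&=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356},\\
*\nu&=e^{4567}+e^{2367}+e^{2345}+e^{1357}-e^{1346}-e^{1256}-e^{1247}.
\end{align*}
We need a few classical facts about them, all found in \cite[Section~2]{Br}. They are stated
there over $\mathbb{R}$, but they amount to linear algebra over $\mathbb{Q}$ and so hold over
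$\Bbbk$.

The $\mathrm{GL}(V)$-orbit of $*\nu$ is open, so we may take $\lambda=*\nu$. Then
$U_0=\langle e_1,e_2,e_3\rangle$ is a point of $\CG$. The \textbf{cross product} on $V$ is
defined by $q(x\times y,z)=\nu(x,y,z)$. Consider the maps
\[
c\colon\Lambda^2V\to V,\quad x\wedge y\mapsto x\times y,\qquad\qquad
\hat\lambda\colon\Lambda^2V\to\Lambda^2V,\quad x\wedge y\mapsto\lambda(x,y,-,-).
\]
The kernel of $c$ is the Lie algebra $\fg\subset\mathfrak{so}(V)$ of the stabilizer of $\nu$,
so it acts on $V$ by derivations of the cross product. If $c^*$ is the adjoint of $c$, then
$cc^*=3$ and $c^*c=1+\hat\lambda$ \cite[Section~2.4]{Br}. Hence $c$ is surjective,
$c\hat\lambda=2c$, and $\hat\lambda$ is invertible, with eigenvalues $2$ and $-1$.

\begin{lemma}\label{lem:cross}
For every $[U]\in\CG$ the map $\hat\lambda$ embeds $\Lambda^2U$ into $\Lambda^2U^\perp$.
Moreover, $c(\Lambda^2U^\perp)=U$ and $U\times U\subset U$.
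\end{lemma}

\begin{proof}
The first claim holds because $\lambda(U,U,U,-)=0$ and $\hat\lambda$ is invertible.

Choose a basis $u_1,u_2,u_3$ of $U$ and linear forms $f_i$ with $f_i(u_j)=\delta_{ij}$. Put
$\omega_1=\hat\lambda(u_2\wedge u_3)$ and define $\omega_2,\omega_3$ cyclically. Then
$\lambda\equiv\sum_{\mathrm{cyc}}f_2\wedge f_3\wedge\omega_1$ modulo
$V^\vee\wedge\Lambda^3U^\perp$. Since $\lambda=*\nu$, for $\alpha\in\Lambda^2U^\perp$ and
$\xi\in V^\vee$ we get
\[
\xi(c(\alpha))\,e^{1\dots7}=\lambda\wedge\alpha\wedge\xi
=\sum_i\xi(u_i)\,f_1\wedge f_2\wedge f_3\wedge\omega_i\wedge\alpha .
\]
Thus $c(\alpha)=\sum_i(\omega_i\wedge\alpha)\,u_i$ for a suitable identification
$\Lambda^4U^\perp\simeq\Bbbk$. The $\omega_i$ are linearly independent and the wedge pairing on
$\Lambda^2U^\perp$ is nondegenerate, so $c(\Lambda^2U^\perp)=U$. Finally,
$c(\Lambda^2U)=c\hat\lambda(\Lambda^2U)\subset c(\Lambda^2U^\perp)=U$.
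\end{proof}

So $\cR$ is a vector bundle of rank $3$, and there are exact sequences
\begin{gather}
0\to\cR\to\cL\to\cU(1)\to0,\label{eq:R}\\
0\to\cU^\vee\to\cL\to\cR^\vee(1)\to0.\label{eq:Rdual}
\end{gather}
Since $\det\cL\simeq\cO(3)$, the first one gives $\det\cR\simeq\cO(1)$.

\section{Self-duality}\label{sec:selfduality}

The fiber of $V\otimes\cU^\vee$ at $[U]$ is $\Hom(U,V)$. Restricting elements of $\fg$ to $U$
gives a morphism of bundles, and we set
\[
\cN=\Coker(\fg\otimes\cO\to V\otimes\cU^\vee).
\]

\begin{lemma}\label{lem:N}
There is an exact sequence
\begin{equation}\label{eq:N1}
0\to\cQ\to\cN\to S^2\cU^\vee\to0 .
\end{equation}
In particular, $\cN$ is a vector bundle of rank $10$ and $\det\cN\simeq\cO(5)$.
\end{lemma}

\begin{proof}
By \eqref{eq:Kdual} with $p=2$, the restriction map
$\mathfrak{so}(V)\otimes\cO\to V\otimes\cU^\vee$ has kernel $\Lambda^2\cU^\perp$ and cokernel
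$S^2\cU^\vee$. Hence $\cN$ surjects onto $S^2\cU^\vee$ with kernel
\[
(\Lambda^2V\otimes\cO)/(\fg\otimes\cO+\Lambda^2\cU^\perp)\simeq
(V\otimes\cO)/c(\Lambda^2\cU^\perp).
\]
This is $\cQ$ by Lemma~\ref{lem:cross}. For the determinant, note that
$\det S^2\cU^\vee\simeq\cO(4)$.
\end{proof}

\begin{proposition}\label{prop:selfdual}
We have $\cN\simeq\cN^\vee(1)$. Consequently, there is also an exact sequence
\begin{equation}\label{eq:N2}
0\to S^2\cU(1)\to\cN\to\cU^\perp(1)\to0 .
\end{equation}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:cohomology} we have $\rH^0(\CG,\cO)=\Bbbk$, so $\CG$ is irreducible.

Let $[U]\in\CG$. As $U\times U\subset U$, for $\varphi\in\Hom(U,V)$ we can define
$d\varphi\in\Hom(\Lambda^2U,V)$ by the Chevalley--Eilenberg formula, which measures the failure
of $\varphi$ to be a derivation:
\[
d\varphi(x,y)=\varphi x\times y+x\times\varphi y-\varphi(x\times y).
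\]
For $\varphi,\psi\in\Hom(U,V)$ put
\[
b(\varphi,\psi)(u_1,u_2,u_3)=\sum_{\mathrm{cyc}}q\bigl(d\varphi(u_1,u_2),\psi u_3\bigr).
\]
This is alternating in the $u_i\in U$, so $b$ is a bilinear form on $V\otimes\cU^\vee$ with
values in $\Lambda^3\cU^\vee=\cO(1)$. At each point, $b(\varphi,-)=0$ if and only if
$d\varphi=0$.

\emph{The form $b$ is symmetric.} It suffices to check this on the dense open set where $q|_U$
is nondegenerate. Let $u_1,u_2,u_3$ be an orthonormal basis of such a $U$, and let
$t=\nu(u_1,u_2,u_3)$. The vector $u_1\times u_2$ lies in $U$ and is orthogonal to $u_1$ and
$u_2$, so it equals $tu_3$; the same holds after cyclic permutations. Therefore
\[
b(\varphi,\psi)(u_1,u_2,u_3)=\sum_{\mathrm{cyc}}
\bigl(\nu(u_1,\psi u_2,\varphi u_3)+\nu(u_1,\varphi u_2,\psi u_3)
-t\,q(\varphi u_3,\psi u_3)\bigr),
\]
which is symmetric in $\varphi$ and $\psi$. Since $\fg$ acts by derivations, $d$ kills its
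image. Hence $b$ descends to $\cN$ and defines a morphism $\bar b\colon\cN\to\cN^\vee(1)$.

\emph{The morphism $\bar b$ is invertible at $[U_0]$.} Let $\varphi\in\Hom(U_0,V)$ satisfy
$d\varphi=0$, that is,
\[
\varphi e_3=\varphi e_1\times e_2+e_1\times\varphi e_2
\]
together with the cyclic permutations of this equation. Put $\varphi_{ij}=q(\varphi e_i,e_j)$.
Pairing with $e_3$ and with $e_1$ gives $\varphi_{33}=\varphi_{11}+\varphi_{22}$ and
$\varphi_{31}=-\varphi_{13}$. These relations and their cyclic permutations imply
\[
\varphi_{11}=\varphi_{22}=\varphi_{12}+\varphi_{21}=0 .
\]
So $\varphi$ is determined by the pair $(\varphi e_1,\varphi e_2)\in V\oplus V$, which
satisfies three independent linear conditions. Thus $\dim\ker d\le11$, and the rank of $b$ at
$[U_0]$ is at least $21-11=10$.

By Lemma~\ref{lem:N}, both $\cN$ and $\cN^\vee(1)$ have determinant $\cO(5)$. Hence
$\det\bar b$ is a regular function on $\CG$, that is, a constant. It is nonzero at $[U_0]$, so
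$\bar b$ is an isomorphism. Dualizing \eqref{eq:N1} and twisting by $\cO(1)$ now gives
\eqref{eq:N2}.
\end{proof}

\section{Fullness}\label{sec:fullness}

The collection \eqref{eq:collection} is exceptional by Corollary~\ref{cor:exceptional}. Remove
its last object $\Lambda^2\cU^\vee(3)=\cU(4)$ and put $\cU(4)\otimes\omega_{\CG}=\cU$ in front.
Let $\cD$ be the subcategory generated by the resulting collection. By
Proposition~\ref{prop:bondal}, $\cD$ is closed under direct summands, and we have to prove that
$\cD=\Db(\CG)$. In view of \eqref{eq:R}, the category $\cD$ is generated by
\begin{equation}\label{eq:generators}
\cU(k),\ \cO(k),\ \cU^\vee(k)\quad(0\le k\le3),\qquad \cL,\quad \cL(1),\quad \cA(1).
\end{equation}
We will show that $\cD(1)\subset\cD$. Five objects are missing for this:
\begin{equation}\label{eq:missing}
\cL(2),\qquad\cA(2),\qquad\cU(4),\qquad\cO(4),\qquad\cU^\vee(4).
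\end{equation}

\subsection{Adding some objects}
The following three rules do most of the work.

\begin{lemma}\label{lem:rules}
Let $G$ be a vector bundle on $\CG$.
\begin{itemize}
\item[(a)] If $G,\ G\otimes\cU\in\cD$, then
$G\otimes S^2\cU\in\cD\iff G\otimes\cL\in\cD$.
\item[(b)] If $G(1),\ G\otimes\cU^\vee(1)\in\cD$, then
$G\otimes\cL\in\cD\iff G\otimes S^2\cU^\vee(1)\in\cD$.
\item[(c)] If the hypotheses of \textup{(a)} and \textup{(b)} both hold, then
$G\otimes S^2\cU^\vee\in\cD\iff G\otimes S^2\cU(1)\in\cD$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a) and (b), take $p=2$ and tensor \eqref{eq:K} by $G$ and \eqref{eq:Kdual} by $G(1)$.
In (c), the tautological sequences give $G\otimes\cQ\in\cD$ and $G\otimes\cU^\perp(1)\in\cD$.
By \eqref{eq:N1} and \eqref{eq:N2}, both conditions are then equivalent to $G\otimes\cN\in\cD$.
\end{proof}

\begin{lemma}\label{lem:squares}
The category $\cD$ contains $S^2\cU(k)$, $S^2\cU^\vee(k)$ and $\cL(k)$ for $0\le k\le3$.
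It contains $\cR(k)$, $\cU^\vee\otimes\cU^\vee(k)$ and $\cU\otimes\cU(k+1)$ for $0\le k\le2$.
\end{lemma}

\begin{proof}
All three rules apply to $G=\cO,\cO(1),\cO(2)$, and (a) also applies to $G=\cO(3)$. Starting
from $\cL$ and $\cL(1)$, rules (a) and (b) give $S^2\cU$, $S^2\cU(1)$, $S^2\cU^\vee(1)$ and
$S^2\cU^\vee(2)$. Then (c) gives $S^2\cU^\vee$, $S^2\cU(2)$ and $S^2\cU(3)$. Next (a) gives
$\cL(2)$ and $\cL(3)$, and (b) gives $S^2\cU^\vee(3)$. The second claim follows from
\eqref{eq:R} and the decompositions $\cU^\vee\otimes\cU^\vee=S^2\cU^\vee\oplus\cU(1)$ and
$\cU\otimes\cU(1)=S^2\cU(1)\oplus\cU^\vee$.
\end{proof}

The next lemma takes the place of the rank $16$ bundle of \cite{G}.

\begin{lemma}\label{lem:wedge}
Let $1\le k\le3$ and suppose that $\cA(k)\in\cD$. Then
\[
\cR(k)\in\cD\iff\cU^\vee\otimes\cL(k-1)\in\cD .
\]
\end{lemma}

\begin{proof}
The bundles $\cU\otimes\cU^\vee(k)$, $\cU^\vee(k)$ and $\cQ(k)$ lie in $\cD$. The tautological
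sequences therefore give $\cQ\otimes\cU^\vee(k)\in\cD$ and then
$\cQ\otimes\cU^\perp(k)\in\cD$. Now $\Lambda^2\cL\simeq\Sigma^{2,1,1}\cQ$ is a direct summand
of $\cQ\otimes\Lambda^3\cQ\simeq\cQ\otimes\cU^\perp(1)$, so $(\Lambda^2\cL)(k-1)\in\cD$.

By \eqref{eq:Rdual}, the bundle $\Lambda^2\cL$ has a filtration with factors
\[
\Lambda^2\cU^\vee\simeq\cU(1),\qquad \cU^\vee\otimes\cR^\vee(1),\qquad
\Lambda^2(\cR^\vee(1))\simeq\cR(1),
\]
where we used $\det\cR\simeq\cO(1)$. As $\cU(k)\in\cD$, it follows that $\cR(k)\in\cD$ if and
only if $\cU^\vee\otimes\cR^\vee(k)\in\cD$. Finally, tensor \eqref{eq:Rdual} by
$\cU^\vee(k-1)$:
\[
0\to\cU^\vee\otimes\cU^\vee(k-1)\to\cU^\vee\otimes\cL(k-1)\to\cU^\vee\otimes\cR^\vee(k)\to0 .
\]
The first term lies in $\cD$ by Lemma~\ref{lem:squares}, and the claim follows.
\end{proof}

\begin{proposition}\label{prop:cubes}
The category $\cD$ contains $\cA(2)$, $\cA(3)$ and $\cU(4)$. It also contains
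$\cU^\vee\otimes S^2\cU^\vee(k)$ for $k=1,2$ and $\cU^\vee\otimes S^2\cU(k)$ for $k=1,2,3$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:squares}, rule (b) applies to $G=\cU^\vee$ and $G=\cU^\vee(1)$. Let
$k\in\{1,2\}$ and suppose that $\cA(k)\in\cD$. Since $\cR(k)\in\cD$, Lemma~\ref{lem:wedge}
gives $\cU^\vee\otimes\cL(k-1)\in\cD$, and then (b) gives
\[
\cU^\vee\otimes S^2\cU^\vee(k)=S^3\cU^\vee(k)\oplus\cA(k+1)\in\cD .
\]
As $\cA(1)\in\cD$, we can use this for $k=1$ and then for $k=2$. In particular $\cA(2)$,
$\cA(3)$ and $\cU^\vee\otimes\cL(1)$ lie in $\cD$.

Now rule (a) applies to $G=\cU^\vee(1)$ and $G=\cU^\vee(2)$. For $G=\cU^\vee(1)$, rule (a)
gives $\cU^\vee\otimes S^2\cU(1)\in\cD$ and rule (c) gives $\cU^\vee\otimes S^2\cU(2)\in\cD$.
For $G=\cU^\vee(2)$, rule (a) then gives $\cU^\vee\otimes\cL(2)\in\cD$. Hence $\cR(3)\in\cD$
by Lemma~\ref{lem:wedge} with $k=3$. Since $\cL(3)\in\cD$, the sequence \eqref{eq:R} yields
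$\cU(4)\in\cD$.

It follows that $\cU^\vee\otimes\cU^\vee(3)=S^2\cU^\vee(3)\oplus\cU(4)\in\cD$. So (c) applies
to $G=\cU^\vee(2)$ and gives $\cU^\vee\otimes S^2\cU(3)\in\cD$.
\end{proof}

\begin{proposition}\label{prop:last}
The category $\cD$ contains $\cO(4)$ and $\cU^\vee(4)$.
\end{proposition}

\begin{proof}
The duality $F\mapsto F^\vee(3)$ takes each generator in \eqref{eq:generators} to a generator,
to $\cL(2)$, or to $\cA(2)$. Hence it preserves $\cD$, and Proposition~\ref{prop:cubes} gives
\begin{equation}\label{eq:dualcubes}
\cU\otimes S^2\cU^\vee(1),\quad\cU\otimes S^2\cU^\vee(2),\quad\cU\otimes S^2\cU(2)\ \in\ \cD .
\end{equation}
We also have
\begin{equation}\label{eq:quartic}
S^2\cU^\vee\otimes S^2\cU^\vee(1)=S^4\cU^\vee(1)\oplus\Sigma^{3,1}\cU^\vee(1)\oplus S^2\cU(3)
\ \in\ \cD .
\end{equation}
Indeed, the third summand is covered by Lemma~\ref{lem:squares}, and the second is a summand of
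$\Lambda^2\cU^\vee\otimes S^2\cU^\vee(1)=\cU\otimes S^2\cU^\vee(2)$. For the first, twist
\eqref{eq:Kdual} with $p=4$ by $\cO(1)$. Its other terms are sums of copies of $\cO$, $\cO(1)$,
$\cU^\vee(1)$, $S^2\cU^\vee(1)$ and of the summand $S^3\cU^\vee(1)$ of
$\cU^\vee\otimes S^2\cU^\vee(1)$, so they lie in $\cD$.

Now apply rule (c) to the three rows of the following table, from top to bottom.
\[
\small
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c||c}
G&G\otimes\cU&G\otimes\cU^\vee(1)&G\otimes S^2\cU^\vee&G\otimes S^2\cU(1)\\ \hline
\cU(2)&\cU\otimes\cU(2)&\cO(3)\oplus\cA(3)&\cU\otimes S^2\cU^\vee(2)&\cU\otimes S^2\cU(3)\\
S^2\cU^\vee(1)&\cU\otimes S^2\cU^\vee(1)&\cU^\vee\otimes S^2\cU^\vee(2)&
S^2\cU^\vee\otimes S^2\cU^\vee(1)&S^2\cU^\vee\otimes S^2\cU(2)\\
S^2\cU(2)&\cU\otimes S^2\cU(2)&\cU^\vee\otimes S^2\cU(3)&
S^2\cU^\vee\otimes S^2\cU(2)&S^2\cU\otimes S^2\cU(3)
\end{array}
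\]
In each row $G$, $G(1)$ and the three middle entries lie in $\cD$, by
Lemma~\ref{lem:squares}, Proposition~\ref{prop:cubes}, \eqref{eq:dualcubes},
\eqref{eq:quartic} or the preceding row. So the last column lies in $\cD$.

Taking direct summands, we get $S^3\cU(3),\ S^4\cU(3)\in\cD$. Thus $S^p\cU(3)\in\cD$ for all
$0\le p\le4$. The complexes \eqref{eq:K} for $p=3,4$, twisted by $\cO(3)$, show that $\cD$
contains $(\Lambda^3\cQ)(3)=\cU^\perp(4)$ and $(\Lambda^4\cQ)(3)=\cO(4)$. The tautological
sequence then gives $\cU^\vee(4)\in\cD$.
\end{proof}

\subsection{Fullness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The collection is exceptional by Corollary~\ref{cor:exceptional}, and its Lefschetz structure
is visible in \eqref{eq:collection}. By Lemma~\ref{lem:squares} and
Propositions~\ref{prop:cubes} and~\ref{prop:last}, the five objects \eqref{eq:missing} lie in
$\cD$. Hence $\cD(1)\subset\cD$, and so $\cO(k)\in\cD$ for all $k\ge0$.

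Suppose that $\Ext^\bullet(F,\cD)=0$, and let $F^\vee$ be the derived dual of $F$. Then
$\rH^\bullet(\CG,F^\vee(k))=0$ for all $k\ge0$. For $k\gg0$ the cohomology sheaves
$\mathcal{H}^i(F^\vee(k))$ are globally generated and have no higher cohomology, so their
spaces of sections are the groups $\rH^i(\CG,F^\vee(k))=0$. Therefore $F=0$. By
Proposition~\ref{prop:bondal}, $\cD=\Db(\CG)$ and \eqref{eq:collection} is full.
\end{proof}

\appendix
\section{Cohomology computations}\label{sec:cohomology}

We write $h(F)=\sum_i\dim\rH^i(\CG,F)$. Only this total dimension will be needed.

\subsection{The Borel--Bott--Weil theorem}
Let $\Sigma^a$ denote the Schur functor of a nonincreasing sequence of integers $a$. We use the
following part of the theorem.

\begin{theorem}[{\cite[Section 4.1]{W}}]\label{thm:bbw}
Let $a\in\mathbb{Z}^3$ and $a'\in\mathbb{Z}^4$ be nonincreasing. If the sequence
$(a,a')+(7,6,\dots,1)$ has a repeated entry, then
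$\Sigma^a\cU^\vee\otimes\Sigma^{a'}\cU^\perp$ has no cohomology on $\Gr(3,V)$. If it is a
permutation of seven consecutive integers, then the total cohomology is one-dimensional.
\end{theorem}

\subsection{Cohomology}
For $\mu=(\mu_1\ge\mu_2\ge\mu_3)$ we call $\mu_1+\mu_2+\mu_3$ the \textbf{degree} and
$\mu_1-\mu_3$ the \textbf{width} of $\Sigma^\mu\cU$. For example, $\cO(-1)$ and $\cA$
correspond to $(1,1,1)$ and $(1,0,-1)$. The product $\Sigma^\mu\cU\otimes\Sigma^{\mu'}\cU$
contains $\Sigma^{\mu+\mu'}\cU$ once, and its other summands have the same degree and smaller
width. Indeed, every weight $\kappa$ of the product has this degree and satisfies
$\kappa_1\le\mu_1+\mu_1'$ and $\kappa_3\ge\mu_3+\mu_3'$.

\begin{proposition}\label{prop:cohomology}
\leavevmode
\begin{enumerate}
\item If $\Sigma^\mu\cU$ has width at most $3$ and degree in $[0,12]$, then
$h(\Sigma^\mu\cU)=0$ unless $\mu$ is $(0,0,0)$, $(3,0,0)$, $(4,4,1)$ or $(4,4,4)$.
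\item $h(\Sigma^\mu\cU)=0$ for $\mu=(2,0,-2),\ (4,1,0),\ (6,2,2)$.
\item $h(\Sigma^\mu\cU)=1$ for $\mu=(0,0,0),\ (3,0,0),\ (5,1,1)$.
\end{enumerate}
\end{proposition}

Note that the four exceptions in (1) have degree divisible by $3$ and width $0$ or $3$.

\begin{proof}
On $\Gr(3,V)$ the sheaf $\cO_{\CG}$ has a Koszul resolution with terms $(\Lambda^l\cQ)(-l)$,
$0\le l\le4$. For the bundle $\Sigma^\mu\cU\otimes(\Lambda^l\cQ)(-l)$, the sequence in
Theorem~\ref{thm:bbw} consists of $7-\mu_3-l$, $6-\mu_2-l$, $5-\mu_1-l$ and the elements of
$\{0,\dots,4\}\setminus\{l\}$. The substitution $t\mapsto4-l-t$ turns the first three numbers
into the set
\[
T=\{\mu_1-1,\ \mu_2-2,\ \mu_3-3\}
\]
and the other four into a set $B_l$, where
\[
B_0=-B_4=\{0,1,2,3\},\qquad B_1=-B_3=\{-1,0,1,3\},\qquad B_2=\{-2,-1,1,2\}.
\]
So $h(\Sigma^\mu\cU)=0$ if $T$ meets every $B_l$. If $T$ misses exactly one $B_l$, and
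$T\cup B_l$ consists of seven consecutive integers, then $h(\Sigma^\mu\cU)=1$.

In (1), the elements of $T$ differ by at most $5$ and their sum lies in $[-6,6]$.
\begin{itemize}
\item If $T$ misses $B_0$, it lies on one side of $B_0$, and the bound on the sum forces
$T=\{-1,-2,-3\}$.
\item If $T$ misses $B_1$, the bound on the sum forces $T$ to contain numbers of both signs,
and then $T=\{2,-2,-3\}$.
\item If $T$ misses $B_2$, it cannot contain numbers of both signs. Its sum then has absolute
value at least $0+3+4=7$, which is impossible.
\end{itemize}
The cases of $B_4$ and $B_3$ follow by changing signs. The four resulting sets correspond to
the four listed weights.

In (2), the sets $T$ are $\{1,-2,-5\}$, $\{3,-1,-3\}$ and $\{5,0,-1\}$, and each meets every
$B_l$. In (3), they are $\{-1,-2,-3\}$, $\{2,-2,-3\}$ and $\{4,-1,-2\}$. They miss only $B_0$,
$B_1$ and $B_0$ respectively, and each union consists of seven consecutive integers.
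\end{proof}

\subsection{Exceptionality}
Define bundles $E_n$, $n\in\mathbb{Z}$, by
\[
E_{3k-1}=\cU(k),\qquad E_{3k}=\cO(k),\qquad E_{3k+1}=\cU^\vee(k).
\]
Then $E_n^\vee=E_{-n}$ has degree $n$ and width at most $1$, and $E_n(1)=E_{n+3}$. The first
three columns of \eqref{eq:collection} consist of $E_0,\dots,E_{11}$.

\begin{lemma}\label{lem:ext}
\leavevmode
\begin{enumerate}
\item $h(E_{-m}\otimes E_n)$ is $1$ for $m=n$ and $0$ for $0<m-n\le11$.
\item $h(\cA\otimes\cA)=1$, and $h(\cA\otimes E_{-n})=0$ for $0\le n\le12$.
\item $h(\cL\otimes E_{-n})$ is $1$ for $n=1$ and $0$ for $2\le n\le13$.
\item $h(\cL\otimes\cL(-1))=1$ and $h(\cL\otimes\cL(-2))=h(\cL\otimes\cA(-1))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Proposition~\ref{prop:cohomology} throughout.

(1) The summands have width at most $2$ and degree $m-n$. Only $\cO$ can contribute, and it
occurs once if $m=n$ and not otherwise.

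(2) The bundle $\cA\otimes\cA$ is the sum of $\Sigma^{2,0,-2}\cU$ and of bundles of degree $0$
and width at most $3$, among which $\cO$ occurs once. The summands of $\cA\otimes E_{-n}$ have
degree $n$ and width at most $3$. If $3$ divides $n$, there is only one, and it has width $2$.

(3) The complex \eqref{eq:K} with $p=2$ shows that, for a vector bundle $G$,
\begin{equation}\label{eq:replace}
h(G)=h(\cU\otimes G)=0\quad\Longrightarrow\quad h(\cL\otimes G)=h(S^2\cU\otimes G).
\end{equation}
By (1), this applies to $G=E_{-n}$ for $1\le n\le7$. The summands of $S^2\cU\otimes E_{-n}$
have degree $n+2$ and width at most $3$, so only $n=1$ and $n=7$ can contribute. For $n=1$ the
weights are $(3,0,0)$ and $(2,1,0)$, so $h=1$. For $n=7$ they are $(5,2,2)$ and $(4,3,2)$, so
$h=0$. The range $8\le n\le13$ follows from Serre duality, which gives
$h(\cL\otimes E_{-n})=h(\cL\otimes E_{n-15})$.

(4) Let $k\in\{1,2\}$. By (3) and its proof, \eqref{eq:replace} applies to $G=\cL(-k)$ and to
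$G=S^2\cU(-k)$. By (2), it applies to $G=\cA(-1)$. Hence
\begin{gather*}
h(\cL\otimes\cL(-k))=h(S^2\cU\otimes S^2\cU(-k))=h(\Sigma^{4+k,k,k}\cU),\\
h(\cL\otimes\cA(-1))=h(S^2\cU\otimes\cA(-1))=h(\Sigma^{4,1,0}\cU),
\end{gather*}
because the omitted summands have width at most $3$ and degree $7$, $10$ or $5$. Parts (2) and
(3) of Proposition~\ref{prop:cohomology} give the stated values.
\end{proof}

\begin{corollary}\label{cor:exceptional}
The collection \eqref{eq:collection} is exceptional.
\end{corollary}

\begin{proof}
Consider first the sequence
\[
E_0,\ E_1,\ \cL,\ E_2,\ \cA(1),\ E_3,\ E_4,\ \cL(1),\ E_5,\ E_6,\ \dots,\ E_{11}.
\]
By Lemma~\ref{lem:ext}, each member $F$ has $h(F^\vee\otimes F)=1$, so $\Ext^\bullet(F,F)$ is
spanned by the identity. If $F'$ precedes $F$, then $F^\vee\otimes F'$ is one of
\begin{gather*}
E_{-m}\otimes E_n\ \ (0<m-n\le11),\qquad \cA\otimes E_{-n}\ \ (0\le n\le8),\qquad
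\cL\otimes E_{-n}\ \ (2\le n\le11),\\
\cL\otimes\cA(-1),\qquad\cL\otimes\cL(-2).
\end{gather*}
All of these have $h=0$, so the sequence is exceptional.

The space $\Ext^\bullet(\cL,E_2)=\rH^\bullet(\CG,\cL\otimes E_{-1})$ is one-dimensional, so it
is spanned by the surjection in \eqref{eq:R}. By Proposition~\ref{prop:bondal}(2) we may
replace $(\cL,E_2)$ by $(E_2,\cR)$, and likewise $(\cL(1),E_5)$ by $(E_5,\cR(1))$. Since
$\cA(1)=\Sigma^{2,1}\cU^\vee$, the result is \eqref{eq:collection}.
\end{proof}

\end{document}
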